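\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\ov}{ov}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dyn}{\mathrm{dyn}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\GF}{\mathrm{GF}}

\title{How Much Repair-Bandwidth Is Lost\\ by Fixing the Helper Nodes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regenerating code rebuilds a failed node from $d$ helper nodes. The helpers can be fixed in advance, as in locally repairable codes (\emph{stationary} selection), or chosen from the failure history (\emph{dynamic} selection). In the standard model, nodes fail one at a time and every survivor is available. This paper asks two questions about that model: Can the history ever improve the storage-bandwidth tradeoff? If so, how large can the improvement be?

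We determine the largest possible improvement up to a polylogarithmic factor. For all $(n,k,d)$, stationary selection attains the optimal minimum-bandwidth point and the optimal minimum storage, and it never needs more than $d$ times the optimal bandwidth. This factor is nearly tight. For every large $d$, there are $n$ and $k$ such that, at the minimum storage $\alpha$, every stationary scheme must download $d\alpha$, the entire content of its helpers, while a dynamic scheme downloads at most $(\ln d)^{24}\alpha$. The lower bound covers all exact-repair codes, linear or not. An explicit rule halves the bandwidth in a network of only $25$ nodes. We also show that the min-cut bound of every helper selection scheme is attained by a linear code over a fixed finite field, so these gains are gains of actual codes.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{distributed} storage system spreads a file over $n$ nodes so that any $k$ of them can recover it. When a node fails, a \emph{newcomer} takes its place and downloads data from $d$ surviving \emph{helpers}. Regenerating codes \cite{dimakis} minimize this download for arbitrary helpers. Locally repairable codes (LRCs) \cite{gopalan,pd,tb} keep $d$ small by giving each node a fixed helper set. Ahmad and Wang \cite{aw} and Hollmann \cite{hollmann} studied a model that contains both, in which the helpers may depend on the whole failure history. The main result of \cite{aw} identifies the triples $(n,k,d)$ for which choosing the helpers beats choosing them blindly. The design of an optimal selection scheme was left open there.

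The first question in that design problem is whether the history needs to be used at all. The schemes of \cite{aw} are stationary, and they beat blind selection for every triple $(n,k,d)$ for which any scheme does. For this reason, \cite[Section~II-B]{aw1} finds no evident advantage in dynamic selection under single failures. An advantage was found in \cite{aw2}, but only after changing the model so that helpers can be temporarily unavailable.

To see how the history might help, consider a network divided into groups of $d+1$ nodes that repair one another. Disjoint groups give the least possible storage. However, two newcomers in the same group draw on the same data, and this forces them to download their helpers in full. Giving every node its own unrelated helper set removes that redundancy, but $n$ such sets must overlap, and the overlap costs storage. A dynamic scheme has a third option. At any moment, it can arrange that only a small fraction of the nodes still have all their helpers alive. It can then keep the helper sets of \emph{those} nodes further apart than $n$ fixed sets could ever be.

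This work shows that the third option can save almost everything. At the minimum-storage point, dynamic selection can use $d/(\ln d)^{24}$ times less bandwidth than the best stationary scheme (Proposition~\ref{prop:main}), and the ratio never exceeds $d$ (Corollary~\ref{cor:ratio}). The upper bound follows from exact formulas for the optimal file size at both ends of the tradeoff, valid for all $(n,k,d)$ (Proposition~\ref{prop:ends}). We also find the optimal minimum-storage point for a high-rate family of parameters, using a simple explicit rule (Proposition~\ref{prop:explicit}). Finally, we prove the finite-field statement that is Assumption~1 of \cite{aw} (Proposition~\ref{prop:field}).

\section{Problem Statement}\label{sec:problem}
\subsection{Functional Repair With Dynamic and Stationary Helpers}
We use the model of \cite{aw}, with $1\le k\le n$ and $1\le d\le n-1$. As there, $k\le d$ is not required. The file has size $\M$, each node stores $\alpha$, and each helper sends $\beta$, so the repair-bandwidth is $\gamma=d\beta$. Repair is \emph{functional}: the new content may differ from the lost content, provided that any $k$ nodes can always recover the file. Repair is \emph{exact} if the lost content itself is restored.

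We distinguish a \emph{node} from its \emph{index} in $[n]=\{1,\dots,n\}$. The $n$ \emph{initial} nodes are born at time $0$. At each time $t\ge1$, one node fails and becomes \emph{inactive}, and a newcomer with the same index is born. Nodes that have not failed are \emph{active}, and ``at time $t$'' means after the $t$-th repair. For a newcomer $v$, let $H(v)$ be its set of helper nodes, let $D(v)\subseteq[n]$ be their indices, and put $R(v)=\{v\}\cup H(v)$.

A \emph{dynamic} scheme may choose $D(v)$ as any function of the failures up to and including the current one. A scheme is \emph{stationary} if there are sets $D_1,\dots,D_n$ such that every newcomer of index $i$ uses $D_i$. A scheme must handle every failure sequence of every length.

\subsection{Information Flow Graphs and Their Cuts}
The information flow graph (IFG) of a history \cite{dimakis} has an edge $v_{\rm in}\to v_{\rm out}$ of capacity $\alpha$ for each node $v$, and an edge $u_{\rm out}\to v_{\rm in}$ of capacity $\beta$ for each $u\in H(v)$. Edges of infinite capacity join the source to the initial nodes, and join a set $T$ of $k$ active nodes to a data collector.

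For a set $U$ of nodes, active or not, define
\begin{equation}\label{eq:cost}
c(U)=\sum_{v\in U}c_U(v),\qquad
c_U(v)=\begin{cases}\alpha,& v\text{ initial},\\
\min(\alpha,\beta|H(v)\setminus U|),& v\text{ a newcomer}.\end{cases}
\end{equation}
The min-cut value for the collector of $T$ is $\min_{U\supseteq T}c(U)$. Indeed, $U$ specifies the output vertices on the collector's side, and each input vertex can then be placed on its cheaper side independently of the others.

Let $\M_A(\alpha,\beta)$ be the least min-cut value over all histories and collectors of a scheme $A$. No code that uses $A$, linear or not, can protect a larger file \cite{acly,dimakis}. Let $\M_\dyn(\alpha,\beta)$ and $\M_\stat(\alpha,\beta)$ be the maxima of $\M_A(\alpha,\beta)$ over dynamic and over stationary schemes. These functions are nondecreasing in each argument and homogeneous of degree one.

\subsection{The Two Ends of the Tradeoff}
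Given $\M>0$ and $\alpha$, let $\beta_\dyn$ be the infimum of the $\beta$ with $\M_\dyn(\alpha,\beta)\ge\M$. Define $\beta_\stat$ in the same way, and put $\gamma_\dyn=d\beta_\dyn$ and $\gamma_\stat=d\beta_\stat$. Following \cite{aw,aw1}, the minimum-storage (MSR) point minimizes first $\alpha$ and then $\beta$. The minimum-bandwidth (MBR) point minimizes them in the opposite order. When $k>d$, the minimum storage is larger than $\M/k$.

\subsection{Comparison to Existing Work}
Table~\ref{tab} lists the closest results. For $k=n-1$, Hollmann \cite{hollmann} bounded the file size at $\alpha=\beta$ and at $\alpha=d\beta$ by letting an adversary choose the failures. Proposition~\ref{prop:ends} takes the same viewpoint and obtains exact values for all $k$. Its two extremal problems are close to those that govern fractional repetition codes \cite{err,se} and the distance of linear LRCs \cite{khab}. The greedy covering in its proof goes back to \cite{gopalan}.

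\begin{table}[h]
\caption{Results on dynamic helper selection.}\label{tab}
\centering
\begin{tabular}{|l|p{4.2cm}|p{8.3cm}|}
\hline
Work & Setting & Conclusion\\ \hline\hline
\cite{aw,aw1} & All survivors available & The triples $(n,k,d)$ for which selection beats blind repair\\ \hline
\cite{hollmann} & All survivors available, $k=n-1$ & File size bounds at $\alpha=\beta$ and $\alpha=d\beta$\\ \hline
\cite{aw2} & One survivor unavailable & Dynamic beats stationary for $(n,k,d)=(5,3,2)$ and $(5,4,2)$\\ \hline
This work & All survivors available & The largest ratio $\gamma_\stat/\gamma_\dyn$ is $d^{1-o(1)}$\\ \hline
\end{tabular}
\end{table}

The LRCs of \cite{rawat,kamath} save bandwidth by placing a regenerating code inside each local group. They are stationary, so our lower bounds apply to them. For $k\le d$, exact repair asymptotically attains the functional MSR point \cite{cadambe}. The exact-repair tradeoff with arbitrary helpers has recently been determined for $k=d$ \cite{tian} and for linear codes with $k\le d$ \cite{linear}. History-dependent helpers are used in \cite{access} to attain the bound of \cite{dimakis} with optimal disk access. None of these works separates dynamic from stationary selection in the model considered here.

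\section{Preview of the Results}
\emph{Result~1:} For $(n,k,d)=(10,4,3)$ and $\alpha=3\beta$, the fixed helper sets given by the Petersen graph protect a file of size $9\beta$, and no dynamic scheme protects more. Some fixed graph is optimal in this way for every $(n,k,d)$.

\emph{Result~2:} For $(n,k,d)=(25,23,18)$ and a file of $44$ packets, the minimum storage is $2$ packets per node. At this storage, every stationary scheme downloads $36$ packets per repair. The optimal dynamic scheme downloads $18$.

\emph{Result~3:} For $(n,k,d)=(85,82,70)$ and a file of $243$ packets, the minimum storage is $3$ packets per node. The two downloads are $210$ and $70$ packets.

\emph{Result~4:} For every large $d$, there is a network with at most $d^3$ nodes in which the two downloads at minimum storage are $d\alpha$ and at most $(\ln d)^{24}\alpha$.

\section{The Main Results}\label{sec:results}
\subsection{When Are Fixed Helpers Optimal?}
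Let $e_G(T)$ be the number of edges of a graph $G$ inside a vertex set $T$. Define
\[
e^*=\min_{G}\ \max_{|T|=k}e_G(T),\qquad
j^*=\min_{\mathcal R}\ \max_{|T|=k}|\{R\in\mathcal R:R\subseteq T\}|.
\]
Here $G$ ranges over simple graphs on $[n]$ of minimum degree at least $d$, and $\mathcal R$ ranges over families of $(d+1)$-subsets of $[n]$ that cover $[n]$.

\begin{proposition}\label{prop:ends}
For all $(n,k,d)$,
\[
\M_\dyn(\alpha,\beta)=\M_\stat(\alpha,\beta)=
\begin{cases}(kd-e^*)\beta,&\text{if }\alpha\ge d\beta,\\ (k-j^*)\alpha,&\text{if }\alpha\le\beta.\end{cases}
\]
The two classes of schemes have the same MBR point and the same minimum storage $\M/(k-j^*)$.
\end{proposition}

The proof is in Section~\ref{sec:pf-ends}.

\begin{corollary}\label{cor:ratio}
For all $(n,k,d)$, $\M$, and $\alpha$, we have $\gamma_\dyn\le\gamma_\stat\le d\,\gamma_\dyn$.
\end{corollary}
\begin{IEEEproof}
Stationary schemes are dynamic, which gives the first inequality. Suppose that $\M_\dyn(\alpha,\beta)\ge\M$. If $\alpha\ge d\beta$, then $\M_\stat(\alpha,\beta)\ge\M$. Otherwise $\M_\stat(\alpha,d\beta)=\M_\dyn(\alpha,d\beta)\ge\M$.
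\end{IEEEproof}

\subsection{How Much Can Be Lost by Fixing the Helpers?}
Equal minimum storage does not imply equal bandwidth at that storage. Our main result is that the factor $d$ in Corollary~\ref{cor:ratio} is nearly attained there.

\begin{proposition}\label{prop:main}
For every sufficiently large $d$, there are $k<n\le d^3$ with the following properties, where $K=k-\lfloor k/(d+1)\rfloor$.
\begin{enumerate}
\item[(i)] The minimum storage is $\M/K$, and $k=K+\lceil K/d\rceil-1$.
\item[(ii)] $\M_\stat(\alpha,\beta)\le(K-1)\alpha+\beta$ for all $\alpha,\beta$.
\item[(iii)] $\M_\dyn(\alpha,\beta)=K\alpha$ whenever $d\beta\ge(\ln d)^{24}\alpha$.
\end{enumerate}
Consequently, at the minimum storage $\alpha=\M/K$,
\[
\gamma_\stat=d\,\alpha\qquad\text{and}\qquad\gamma_\dyn\le(\ln d)^{24}\,\alpha .
\]
\end{proposition}

The scheme is described in Section~\ref{sec:scheme}, and the proof is completed in Sections~\ref{sec:pf-stat} and~\ref{sec:pf-dyn}.

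The identity in (i) says that the distance $n-k+1$ equals $n-K-\lceil K/d\rceil+2$, the Singleton-type bound for locality $d$ \cite{gopalan,pd}. An exact-repair code returns to the same content after each repair, so it can always reuse the same helpers, and (ii) applies to it. Thus every exact-repair LRC of optimal distance with these parameters must download its helpers in full, whereas functional repair needs only a $(\ln d)^{24}/d$ fraction of each. This contrasts with the range $k\le d$, where exact and functional repair have the same MSR point \cite{cadambe}.

\begin{remark}
Proposition~\ref{prop:main} compares bandwidths at the same storage and file size. It does not assert a large ratio of file sizes, since (ii) certifies a loss of only $\alpha-\beta$. We have not optimized the exponent $24$. The threshold on $d$ is very large, and the scheme is not computationally efficient.
\end{remark}

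\subsection{An Explicit Scheme for Small Networks}
A smaller gap, still unbounded, is obtained by a rule that is easy to run.

\begin{proposition}\label{prop:explicit}
Put $f=n-k$ and $s=n-1-d$, and suppose that $s>f\ge2$ and $n>2fs$. Then the minimum storage is $\alpha=\M/(k-1)$, and at this storage $\beta_\dyn=\alpha/f$. If also $s(s-1)>(f-1)(n-1)$, then $\beta_\stat=\alpha$.
\end{proposition}

The rule and the proof are in the Appendix. All the conditions hold for $s=2f^2-2f+2$ and $n=2fs+1$, which gives the ratio $f\sim(d/4)^{1/3}$. Results~2 and~3 are the cases $f=2$ and $f=3$.

\subsection{Are the Min-Cut Values Achievable?}
The IFGs grow without bound, so the multicast theorem does not by itself give one finite field that works for all time. Such a field was obtained for blind repair in \cite{wu}, and for the MBR point of the family schemes in \cite{aw,aw3}. The general case was assumed in \cite{aw}.

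\begin{proposition}\label{prop:field}
Let $A$ be any scheme, and let $\alpha,\beta,\M$ be positive integers with $\M\le\M_A(\alpha,\beta)$. For every prime power $q>2^{\M+n\alpha+d\beta}$, there is a linear functional-repair code over $\GF(q)$ that uses $A$ and protects $\M$ packets through every failure sequence.
\end{proposition}

The construction is in Section~\ref{sec:code}.

\section{The Load-Balancing Repair Scheme}\label{sec:scheme}
\subsection{Parameters and Notation}
Put $\lambda=\lceil\ln d\rceil$ and
\begin{gather}
p=\lfloor d/\lambda^{19}\rfloor,\qquad n=(d+1)\lceil pd/\lambda^{13}\rceil,\qquad \varepsilon=\lambda^{-5},\qquad m=\lfloor p/\lambda^4\rfloor,\nonumber\\
\mu=\binom p2\frac{d^2}{n},\qquad \Delta=\lfloor(1-\varepsilon/4)\mu\rfloor,\qquad k=p(d+1)-\Delta.\label{eq:par}
\end{gather}
The scheme will operate at $\alpha=m\beta$. Asymptotic notation refers to $d\to\infty$ and is uniform over histories and over all sets considered. We take $d$ large throughout. Then $p(d+1)<n\le d^3$, so $\ln n\le3\lambda$, and
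\begin{equation}\label{eq:sizes}
\frac{pd^2}{n}\sim\lambda^{13},\qquad \mu\sim\frac{d}{2\lambda^{6}},\qquad \varepsilon\mu\sim\frac{p\lambda^8}{2},\qquad m\ge\frac{d}{(\ln d)^{24}},\qquad m<\Delta<d .
\end{equation}

The \emph{overlap} of a list of sets is the sum of their sizes minus the size of their union. It does not increase when sets are shrunk or deleted. For a set $S$ of newcomers, let $\ov(S)$ be the overlap of the sets $R(v)$, $v\in S$.

The value of $k$ is chosen so that $p$ sets of size $d+1$ fit inside $k$ nodes exactly when their overlap is at least $\Delta$. We will see that every stationary scheme admits overlap close to $\mu$, just above $\Delta$. The dynamic scheme must stay below $\Delta$ forever.

A newcomer is \emph{intact} if it and all its helpers are active. It is \emph{tracked} if it is active or is a helper of an active node. Let $Y$ and $\F$ be the current sets of intact and of tracked newcomers. Then $Y\subseteq\F$ and $|\F|\le N$, where $N=n(d+1)$. A node that leaves either set never returns to it. The \emph{load} of an index $i$ and the mean load are
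\[
\ell(i)=|\{v\in Y:i\in D(v)\}|,\qquad \bar\ell=d|Y|/n .
\]
After a failure, and before the newcomer $v$ is born, define
\begin{equation}\label{eq:pi}
\pi_v(i)=\frac{1+\varepsilon(\bar\ell-\ell(i))}{n},\qquad i\in[n].
\end{equation}
The scheme will keep all loads at most $\lambda^3$. Then $\pi_v$ is a probability distribution, and
\begin{equation}\label{eq:flat}
|n\pi_v(i)-1|\le\lambda^{-2}.
\end{equation}

\subsection{The Description of the Scheme}
We want $D(v)$ to behave like $d$ independent draws from $\pi_v$. Random draws alone do not suffice, because an infinite failure sequence can wait for unlucky draws and preserve them. We therefore control the choices with exponential scores, as in the method of pessimistic estimators \cite{raghavan}. Each score is charged to the youngest node involved, so that failures cannot invalidate the bounds.

A \emph{test} consists of sets $Q\subseteq S\subseteq\F$ and $W\subseteq[n]$, a number $\theta\in\{\pm\frac12,\pm\lambda^{-6}\}$, and one of three types. For $v\in S$, let $S_v$ be the set of members of $S$ older than $v$. The type determines weights $w_v:[n]\to[0,1]$ as follows.
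\begin{itemize}
\item Type 1: $w_v$ is the indicator of $W$.
\item Type 2: $w_v$ is the indicator of the set of indices of the nodes in $\bigcup_{u\in S_v}R(u)$.
\item Type 3: $\displaystyle w_v(i)=\min\Big(1,\ \frac1{2\lambda^3}\sum_{u\in S_v}(1_{\{u\in Q\}}+1_{\{v\in Q\}})\,1_{\{i\in D(u)\}}\Big)$.
\end{itemize}
The observed and predicted values of the test are
\[
X=\sum_{v\in S}\sum_{i\in D(v)}w_v(i),\qquad E=d\sum_{v\in S}\sum_{i\in[n]}\pi_v(i)w_v(i),
\]
and its \emph{score} is $n^{-|W|}\exp(\theta X-(e^\theta-1)E)$. A score never changes once all members of $S$ have been born. Put $B_s=36(4N^2)^s$. The scheme maintains two properties.

\textbf{Property 1:} Every load is at most $\lambda^3$.

\textbf{Property 2:} For each $v\in\F$ and $1\le s\le N$, the tests with $|S|=s$ in which $v$ is the youngest member of $S$ have total score at most $4NB_{s-1}$.

At each repair, the \emph{load-balancing scheme} picks the lexicographically first helper set for which both properties hold after the repair.

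\subsection{The Scheme Is Well Defined}
\begin{lemma}\label{lem:exists}
Such a helper set always exists. Moreover, both just before and just after each repair, $|Y|\le300\lambda n/d$, and every test satisfies
\begin{equation}\label{eq:conc}
|X-E|\le\eta E+\frac{3\lambda(|W|+5|S|)}{\eta}\qquad\text{for }\eta\in\{\tfrac12,\lambda^{-6}\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Both properties hold at time $0$. A failure preserves them, since it only lowers loads and removes tests. Suppose that they have held up to the present, so that \eqref{eq:flat} holds for all repairs so far. Steps~1 to~3 derive consequences of this, and Step~4 finds the next helper set.

\emph{Step 1: The bound \eqref{eq:conc}.} The tests with $S=\emptyset$ have total score $12(1+1/n)^n\le B_0$. By Property~2, those with $|S|=s\ge1$ have total score at most $4N^2B_{s-1}=B_s$. Also $B_s\le n^{5s}$, since $N\le n^2$ and $n\ge144$. Hence each such test satisfies
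\[
\theta X-(e^\theta-1)E\le(|W|+5s)\ln n .
\]
Use $e^\theta-1\le\theta+\theta^2$ with $\theta=\pm\eta$ to obtain \eqref{eq:conc}. The case $S=\emptyset$ is trivial.

\emph{Step 2: Few nodes are intact.} Let $L=\lfloor|Y|/2\rfloor$, and assume $L\ge1$. Take the Type~1 test in which $S$ consists of the $L$ oldest members of $Y$, and $W$ of the indices of the $L$ youngest. Every index in $W$ has failed since each $v\in S$ was born. As $v$ is intact, $D(v)\cap W=\emptyset$. Thus $X=0$, while $E\ge dL^2/(2n)$. With $\eta=\frac12$, \eqref{eq:conc} gives $E/2\le36\lambda L$, so $L\le144\lambda n/d$. Therefore
\begin{equation}\label{eq:Y}
|Y|\le300\lambda n/d,\qquad \bar\ell\le300\lambda .
\end{equation}

\emph{Step 3: At most $n/(10d)$ indices have load $\lambda^3$.} Otherwise, let $W$ consist of $\lceil n/(10d)\rceil$ such indices, and take the Type~1 test with $S=Y$. Then $X=\lambda^3|W|$, $E\le2\bar\ell|W|$, and $|Y|\le3000\lambda|W|$. With $\eta=\frac12$, \eqref{eq:conc} gives $X=O(\lambda^2|W|)$, a contradiction.

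\emph{Step 4: The next choice.} After a failure, draw indices $\xi_1,\dots,\xi_d$ independently from $\pi_v$. By \eqref{eq:flat}, the probability that two draws coincide or that the failed index is drawn is $O(d^2/n)=o(1)$. By Step~3, an index of load $\lambda^3$ is drawn with probability at most $1/5$.

A test of size $s$ with youngest member $v$ extends an existing test of size $s-1$. Each existing test has two extensions, according to whether $v\in Q$. The weight $w_v$ of an extension does not depend on the draws, and the score is multiplied by
\[
\exp\Big(\theta\sum_{a=1}^dw_v(\xi_a)-(e^\theta-1)\,d\sum_i\pi_v(i)w_v(i)\Big).
\]
This factor has mean at most $1$, because $e^{\theta x}\le1+(e^\theta-1)x$ on $[0,1]$. So the new tests of size $s$ have expected total score at most $2B_{s-1}$. By Markov's inequality and a union bound over $s\le N$, Property~2 fails for $v$ with probability at most $1/2$. For the older nodes it is unaffected.

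Since $o(1)+\frac15+\frac12<1$, some outcome is a valid helper set that preserves both properties.
\end{IEEEproof}

\subsection{The Overlap of the Helper Sets}
Uniform sampling would give each existing helper set probability $d/n$. The next lemma shows that the helper sets of intact nodes receive slightly less, on average over any large collection of them.

\begin{lemma}\label{lem:tilt}
Just before the birth of any newcomer $v$, every $Q\subseteq Y$ satisfies
\[
\sum_{u\in Q}\pi_v(D(u))\le\frac dn\Big((1-\varepsilon/2)|Q|+O(\varepsilon p/\lambda^2)\Big).
\]
\end{lemma}
\begin{IEEEproof}
Let $J=\sum_{u\in Q}\sum_{u'\in Y\setminus\{u\}}|D(u)\cap D(u')|$. Take the Type~3 test with this $Q$, with $S=Y$, and with $W=\emptyset$. By Property~1, the truncation at $1$ in the weights has no effect. Hence $2\lambda^3X=J$, and \eqref{eq:flat} gives
\[
2\lambda^3E\ge(1-\lambda^{-2})\,|Q|(|Y|-1)\,d^2/n .
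\]
Apply \eqref{eq:conc} with $\eta=\lambda^{-6}$, and then \eqref{eq:Y} and \eqref{eq:sizes}:
\[
J\ge(1-2\lambda^{-2})\,d|Q|\,(\bar\ell-d/n)-30\lambda^{10}|Y|
\ge d|Q|\,(\bar\ell-\tfrac12)-O(pd/\lambda^2).
\]
Each $u\in Q$ contributes $1$ to the load of each of its own helpers, so $\sum_{u\in Q}\sum_{i\in D(u)}\ell(i)=d|Q|+J$. By \eqref{eq:pi},
\[
n\sum_{u\in Q}\pi_v(D(u))=d|Q|+\varepsilon\big(\bar\ell\,d|Q|-d|Q|-J\big).
\]
Substituting the bound on $J$ proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:overlap}
The following hold at every time, for every $S\subseteq\F$.
\begin{enumerate}
\item[(a)] If $|S|\le2p$, then $\ov(S)=O(\mu)=o(d)$.
\item[(b)] If $|S|=p$ and at most $m$ members of $S$ are not intact, then $\ov(S)<\Delta-m$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Take the Type~2 test with this $S$ and $W=\emptyset$. A node $v$ does not lie in $R(u)$ for any older $u$, so
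\[
\ov(S)=\sum_{v\in S}\Big|H(v)\cap\bigcup_{u\in S_v}R(u)\Big|\le X .
\]
By \eqref{eq:flat}, $E=O(p^2d^2/n)=O(\mu)$. With $\eta=\lambda^{-6}$, \eqref{eq:conc} and \eqref{eq:sizes} give
\begin{equation}\label{eq:ovE}
\ov(S)\le E+O(\lambda^{-6}\mu+\lambda^7p)=E+o(\varepsilon\mu).
\end{equation}
This proves (a).

For (b), a member of $S_v$ that is intact now was also intact just before $v$ was born, so Lemma~\ref{lem:tilt} applies to the set of these members. Each of the at most $m$ other members $u$ has
\[
\pi_v(D(u))\le(1+\lambda^{-2})\,d/n\le(1-\varepsilon/2+2\lambda^{-2})\,d/n .
\]
The indices of the members of $S_v$ themselves have total probability at most $2p/n$. Summing over $v\in S$,
\[
E\le\frac{d^2}{n}\left((1-\varepsilon/2)\binom p2+O\Big(\frac{\varepsilon p^2}{\lambda^2}+\frac{pm}{\lambda^2}+\frac{p^2}{d}\Big)\right)=(1-\varepsilon/2)\mu+o(\varepsilon\mu),
\]
where we used $pm/\lambda^2\le\varepsilon p^2/\lambda$. On the other hand, $\Delta-m=(1-\varepsilon/4)\mu-o(\varepsilon\mu)$. Now (b) follows from \eqref{eq:ovE}.
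\end{IEEEproof}

\section{Some Major Proofs}
\subsection{Two Lemmas on Cuts}
The first lemma extends \cite[Proposition~3]{aw} from the family repair scheme to every stationary scheme.

\begin{lemma}\label{lem:stat}
A stationary scheme $A$ with helper sets $D_1,\dots,D_n$ has
\begin{equation}\label{eq:stat}
\M_A(\alpha,\beta)=\min_{r_1,\dots,r_k}\ \sum_{a=1}^k\min\big(\alpha,\ \beta\,|D_{r_a}\setminus\{r_1,\dots,r_{a-1}\}|\big),
\end{equation}
where the minimum is over sequences of $k$ distinct indices.
\end{lemma}
\begin{IEEEproof}
If $r_1,\dots,r_k$ fail in this order, the set $U$ of the $k$ newcomers has $c(U)$ equal to the sum in \eqref{eq:stat}.

Conversely, let $U$ contain $k$ active nodes in some history. For each index that occurs in $U$, select its oldest member of $U$. List the selected nodes from oldest to youngest, breaking ties among initial nodes arbitrarily, and let $r_1,\dots,r_k$ be the first $k$ indices. If the $a$-th selected node $v$ is a newcomer, each of its helpers in $U$ has its index in $\{r_1,\dots,r_{a-1}\}$. If it is initial, $c_U(v)=\alpha$. In both cases $c_U(v)$ is at least the $a$-th summand.
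\end{IEEEproof}

For a dynamic scheme, inactive nodes in $U$ cannot be discarded in this way. We control them by looking at the first time the scheme fails. Given $U$, let $U_t$ be the set of its members that are active at time $t$. Let $C_t$ be the sum of $c_U(v)$ over the $v\in U$ born at or before time $t$.

\begin{lemma}\label{lem:first}
Suppose that $\M_A(\alpha,\beta)<\M\le k\alpha$. Then there are a history of length $\tau\ge1$ and a set $U$ such that $c(U)<\M$, the set $T=U_\tau$ has exactly $k$ members, and
\begin{equation}\label{eq:first}
C_t+(k-|U_t|)\alpha\ge\M\qquad\text{for }0\le t<\tau .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose a shortest history with a set $U$ that contains $k$ active nodes and has $c(U)<\M$. Its length $\tau$ is positive because $\M\le k\alpha$.

Let $t<\tau$. Helpers are older than the nodes they help, so $C_t$ is the value \eqref{eq:cost} of the part of $U$ born by time $t$. Since $C_t<\M$, minimality gives $|U_t|<k$. Adding $k-|U_t|$ further nodes active at time $t$ raises this value by at most $\alpha$ each. Minimality now gives \eqref{eq:first}. Finally, $|U_\tau|\le|U_{\tau-1}|+1\le k$.
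\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:ends}}\label{sec:pf-ends}
\underline{Case 1: $\alpha\ge d\beta$.} Take any dynamic scheme, and fail every index once. Let $G$ be the simple graph that joins two active nodes when one is a helper of the other. If a node has degree less than $d$, fail it. This removes fewer than $d$ edges and adds $d$, so after finitely many such failures $G$ has minimum degree at least $d$. Some set $T$ of $k$ active nodes then has $e_G(T)\ge e^*$, and
\begin{equation}\label{eq:mbr}
c(T)\le\beta\sum_{v\in T}|H(v)\setminus T|=(kd-e_G(T))\beta\le(kd-e^*)\beta .
\end{equation}
Conversely, take a graph that attains $e^*$, and let $D_i$ consist of any $d$ neighbors of $i$. In \eqref{eq:stat}, each edge inside $\{r_1,\dots,r_k\}$ lowers the sum from $kd\beta$ by at most $\beta$. So this stationary scheme attains $(kd-e^*)\beta$.

If $\alpha<d\beta$, the oldest member of $T$ makes the first inequality of \eqref{eq:mbr} strict. Hence both classes have the MBR point $\alpha=d\beta$, $\beta=\M/(kd-e^*)$.

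\underline{Case 2: $\alpha\le\beta$.} Take any dynamic scheme. Repeatedly fail an index that is not yet covered, and declare it and the indices of its new helpers covered. This ends with a cover $\mathcal R$ of $[n]$ by distinct $(d+1)$-sets. No index fails after it is covered, so all the newcomers and their helpers remain active. Some $k$-set of indices contains at least $j^*$ members of $\mathcal R$. Let $T$ be the corresponding set of active nodes. The newcomer $v$ of each of these members has $c_T(v)=0$, so $c(T)\le(k-j^*)\alpha$.

Conversely, take a cover that attains $j^*$. For each $i$, choose a member $R_i\ni i$ and put $D_i=R_i\setminus\{i\}$. The $a$-th summand of \eqref{eq:stat} is $\alpha$ unless $R_{r_a}\subseteq\{r_1,\dots,r_a\}$. In that case $r_a$ is the last listed element of $R_{r_a}$, so different such $a$ give different members of the cover. There are therefore at most $j^*$ of them.

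The claim about minimum storage follows by taking $\beta\ge\alpha$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:main}, Parts (i) and (ii)}\label{sec:pf-stat}
Use the parameters \eqref{eq:par}. Since $0<\Delta<d$, we have $\lfloor k/(d+1)\rfloor=p-1$. Every cover has at least $n/(d+1)\ge p$ members, and any $p-1$ of them fit in a $k$-set. For a partition of $[n]$ into $(d+1)$-sets, no $p$ members fit. Thus $j^*=p-1$, and the minimum storage is $\M/K$ with $K=k-p+1=pd-\Delta+1$. Since $\lceil K/d\rceil=p$, part (i) follows.

For (ii), fix a stationary scheme and write $R_i=\{i\}\cup D_i$. In a list of distinct indices, a \emph{conflict} is a pair $(r,r')$ such that $r$ precedes $r'$ and $r'\in D_r$.

\begin{claim}\label{clm:list}
There is a list of $p$ distinct indices with at most one conflict whose sets $R_i$ have overlap at least $\Delta$.
\end{claim}

Given the claim, the union of these sets has at most $k$ elements. Extend it to a $k$-set, and order that set with the list last. In \eqref{eq:stat}, the first $k-p$ summands are at most $\alpha$ each, and the last $p$ add up to at most $\beta$. This proves (ii).

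\begin{IEEEproof}[Proof of Claim~\ref{clm:list}]
Draw $r_1,\dots,r_p$ independently and uniformly from $[n]$. Put $x=(d+1)/n$ and $\rho=p^2x\sim\lambda^{-6}$. Let $g_i$ be the number of sets among $R_1,\dots,R_n$ that contain $i$. The mean of the $g_i$ is $d+1$. By concavity, the expected size of $\bigcup_aR_{r_a}$ is
\[
\sum_i\big(1-(1-g_i/n)^p\big)\le n\big(1-(1-x)^p\big)\le n\Big(px-\tbinom p2x^2+\tbinom p3x^3\Big).
\]
So the expected overlap is at least $(1-px)\mu=\mu-o(\varepsilon\mu)$.

Call a position $b$ \emph{late} if $r_b\in\bigcup_{a<b}R_{r_a}$. Given the earlier draws, this has probability at most $px$. Hence the expected number of pairs of late positions is at most $\rho^2/2$. This also bounds the expected number of late positions other than the first.

Call $b$ \emph{bad} if $r_b$ is drawn more than once, or if at least two other positions $a$ have $r_a\in R_{r_b}$. The expected number of bad positions is at most $p^2/n+p^3x^2=o(\rho^2)$.

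Delete all bad positions and all late positions except the first. Each deletion lowers the overlap by at most $d+1$, so the expected decrease is at most $(d+1)\rho^2=O(\lambda^{-6}\mu)=o(\varepsilon\mu)$. For some outcome, therefore, the remaining sets have overlap at least $\Delta$.

The remaining indices are distinct. If a late position remains, move it to the front. Every conflict then has this index as its first entry, and there is at most one such conflict because the position is not bad. Finally, append indices until the list has length $p$, choosing each outside the union of the sets listed so far. This is possible since $p(d+1)<n$. It creates no conflict and does not lower the overlap.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:main}, Part (iii)}\label{sec:pf-dyn}
By (i), \eqref{eq:sizes}, monotonicity, and scaling, it suffices to show that the load-balancing scheme with $\beta=1$ and $\alpha=m$ has min-cut value at least $\M=(k-p+1)m$.

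Suppose not, and take $\tau$, $U$, and $T$ from Lemma~\ref{lem:first}. The words intact and tracked refer to time $\tau$. Call $v\in U$ \emph{cheap} if $c_U(v)<m$. A cheap node is a newcomer with $c_U(v)=|H(v)\setminus U|$. Let $P$ be the set of cheap members of $T$.

\emph{Step 1: Few members of $U\setminus T$ are active together.} For $t<\tau$, let $e_t=|U_t\setminus T|$, and let $a_t$ be the number of members of $P$ born after time $t$. Exactly $k-|U_t|+e_t$ members of $T$ are born after time $t$, and all but $a_t$ of them cost $m$. By \eqref{eq:first},
\[
\M>c(U)\ge C_t+(k-|U_t|+e_t-a_t)m\ge\M+(e_t-a_t)m .
\]
Hence $e_t<a_t$. A cheap node $v$ born at time $t+1$ has fewer than $m$ helpers outside $U$, and its other helpers lie in $U_t$. Therefore
\begin{equation}\label{eq:inT}
|H(v)\cap T|\ge d-m-a_t .
\end{equation}

\emph{Step 2: Cheap nodes have almost all their helpers in $T$.} Call a newcomer $v$ \emph{enclosed} if $|H(v)\cap T|\ge d-3p$. Fewer than $2p$ tracked nodes are enclosed. Otherwise Lemma~\ref{lem:overlap}(a), applied to $2p$ of them, would give
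\[
k\ge2p(d-3p)-o(d)>p(d+1).
\]
If $|P|\ge2p$, then by \eqref{eq:inT} and $m\le p$, the $2p$ youngest members of $P$ would be enclosed. They are active, hence tracked, so this is impossible. Thus $|P|<2p$, and \eqref{eq:inT} shows that \emph{every} cheap member of $U$ is enclosed.

\emph{Step 3: Counting.} Let $Z$ be the set of nodes in $U\setminus T$ that are helpers of members of $P$. Split $Z$ into its cheap members $Z_1$ and the rest $Z_2$. All members of $P\cup Z_1$ are tracked and enclosed. So $|P\cup Z_1|<2p$, and Lemma~\ref{lem:overlap}(a) gives
\begin{equation}\label{eq:small}
\ov(P\cup Z_1)=o(d).
\end{equation}
Put $b=\sum_{v\in P}c_U(v)$ and $j=|P|-p$. From $\M>c(U)\ge(k-|P|)m+b+m|Z_2|$ we obtain
\begin{equation}\label{eq:budget}
b+m|Z_2|<(j+1)m .
\end{equation}
In particular, $j\ge0$.

Consider the sets $R(v)\cap U$ for $v\in P$, which have size $d+1-c_U(v)$, together with the sets $H(u)\cap T$ for $u\in Z_1$. All of them lie in $T\cup Z$, and their overlap is at most $\ov(P\cup Z_1)$. Hence
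\[
k+|Z_1|+|Z_2|\ge(p+j)(d+1)-b+|Z_1|(d-3p)-\ov(P\cup Z_1).
\]
Substituting $k=p(d+1)-\Delta$ and using \eqref{eq:budget},
\begin{equation}\label{eq:big}
\ov(P\cup Z_1)>\Delta-m+j(d+1-m)+|Z_1|(d-3p-1).
\end{equation}

\emph{Step 4: The contradiction.} Since $\Delta>m$ and $m\le p=o(d)$, the bounds \eqref{eq:small} and \eqref{eq:big} force $j=0$ and $Z_1=\emptyset$. Then \eqref{eq:budget} forces $Z_2=\emptyset$ and $b<m$.

A member of $P$ that is not intact has an inactive helper. As $Z=\emptyset$, this helper lies outside $U$, so the member contributes at least $1$ to $b$. Thus $|P|=p$, and fewer than $m$ members of $P$ are not intact. Lemma~\ref{lem:overlap}(b) gives $\ov(P)<\Delta-m$, which contradicts \eqref{eq:big}. This proves (iii).

At $\alpha=\M/K$, part (ii) gives $\beta_\stat\ge\alpha$, and Proposition~\ref{prop:ends} gives equality. Part (iii) gives the bound on $\gamma_\dyn$. \hfill$\blacksquare$

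\section{Linear Codes Over a Fixed Field}\label{sec:code}
This section proves Proposition~\ref{prop:field}. We choose coding vectors greedily, as in the constructions of \cite{lyc,jaggi}. As in \cite{wu}, the field stays bounded because only the packets currently in the system impose conditions.

\textbf{The packet graph:} Identify each packet with its coding vector in $\GF(q)^{\M}$, and begin with $\M$ source packets that form a basis. The system evolves by two operations. It either discards a packet, or creates a packet in the span of a prescribed set of current packets, called its \emph{parents}.
\begin{itemize}
\item Each initial node creates $\alpha$ packets whose parents are the source packets.
\item At a failure, the packets of the failed node are discarded. Each helper creates $\beta$ message packets whose parents are its stored packets.
\item The newcomer creates $\alpha$ packets whose parents are the $d\beta$ messages. The messages are then discarded.
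\end{itemize}
At most $\M+n\alpha+d\beta$ packets are current at any moment. Form the directed graph on all packets ever present, with an edge to each packet from each of its parents. Call a set $I$ of packets \emph{linked} if there are $|I|$ vertex-disjoint paths from the source packets that end at the members of $I$.

\begin{claim}\label{clm:linked}
The coding vectors can be chosen one at a time so that every linked set of current packets is linearly independent.
\end{claim}
\begin{IEEEproof}
This holds at the start and is preserved by discarding. Suppose that a packet $z$ is created, and let $V$ be the span of its parents. Since $z$ has no outgoing edges yet, the only new linked sets have the form $I\cup\{z\}$.

For such a set, the path to $z$ arrives through a parent $y\notin I$. Then $I\cup\{y\}$ is a linked set of current packets, so it is independent. Hence $I$ is independent, and $V\cap\operatorname{span}(I)$ is a proper subspace of $V$. There are fewer than $q$ sets $I$, and fewer than $q$ proper subspaces cannot cover $V$. Choose $z\in V$ outside all of them.
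\end{IEEEproof}

\textbf{Reconstruction:} Fix a data collector. Its min-cut value is at least $\M$, so the IFG has an integral flow of value $\M$ to it. Decompose this flow into $\M$ paths. At most $\alpha$ of them use any storage edge, and at most $\beta$ use any helper edge. We can therefore assign them distinct packets on each such edge, and distinct source packets. This gives a linked set of $\M$ packets stored in the collector's $k$ nodes. By Claim~\ref{clm:linked}, these packets determine the file. \hfill$\blacksquare$

\section{Conclusion}
Fixed helper sets attain the optimal MBR point and the optimal minimum storage for all $(n,k,d)$. They do not attain the optimal tradeoff, even when nodes fail one at a time and all survivors are available. The worst-case price of fixing the helpers is a factor $d^{1-o(1)}$ in repair-bandwidth, and it is paid already at the parameters of distance-optimal LRCs.

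Several questions remain. We have not determined the optimal tradeoff for general $(n,k,d)$ in the range $\beta<\alpha<d\beta$. All our separations have $k>d$, and the size of the gap at interior points with $k\le d$ is not addressed. We also do not know whether the ratio can be linear in $d$, or whether a nearly linear ratio can be reached by an efficient rule.

\appendix[Proof of Proposition~\ref{prop:explicit}]
A newcomer $v$ \emph{omits} the $s$ indices that are neither its own nor in $D(v)$. Write $O(v)$ for this set.

\emph{Upper bounds for all schemes.} Fail any index, and call the newcomer $u$. Then fail an index in $O(u)$, and call the newcomer $v$. Since $s>f$, there is an $f$-set $F\subseteq O(v)$ that avoids the index of $u$. Let $T$ consist of the active nodes with indices outside $F$. It contains $u$ and $v$, and $c_T(v)=0$. All helpers of $u$ are still active, so $c_T(u)\le\min(\alpha,f\beta)$. Thus
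\begin{equation}\label{eq:up}
\M_\dyn(\alpha,\beta)\le(k-2)\alpha+\min(\alpha,f\beta).
\end{equation}

\emph{The rule.} Call an active newcomer \emph{fresh} if fewer than $f$ of its helpers are inactive. At each repair, omit any $s$ indices that no fresh node omits. A node that stops being fresh never becomes fresh again, so the fresh nodes always have pairwise disjoint omitted sets.

To see that the rule can be followed, suppose that $h\ge2$ nodes are fresh just after a failure, and consider the two oldest. The indices of the other $h-2$ fresh nodes, together with the failed index, have all failed since these two were born. Each of these $h-1$ indices is omitted by at most one of the two, so it gives an inactive helper to at least one. Hence $h-1\le2(f-1)$. At least $n-1-(2f-1)s\ge s$ indices are therefore available.

\emph{Cuts of active nodes.} Let $\beta=1$ and $\alpha=f$. Let $T$ be any set of $k$ active nodes, and let $F$ be the set of the other $f$ indices. Let $P=\{v\in T:c_T(v)<f\}$, and suppose that $h=|P|\ge1$. All members of $P$ are fresh.

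For $v\in P$, consider the indices in $F$ and those of the younger members of $P$. Each of them is either omitted by $v$ or gives a helper of $v$ outside $T$. Altogether there are $hf+\binom h2$ such pairs of a member and an index. They involve $f+h-1$ distinct indices, each omitted by at most one member. Therefore
\[
\sum_{v\in P}c_T(v)\ge hf+\binom h2-(f+h-1)\ge(h-1)f .
\]
It follows that $c(T)\ge(k-1)f$, and this also holds when $P=\emptyset$.

\emph{All cuts.} Suppose that the rule has a cut below $\M=(k-1)f$, and take $\tau$, $U$, and $T$ from Lemma~\ref{lem:first}. By the above, $U\ne T$. Let $t<\tau$ be the last time with $U_t\not\subseteq T$. Then $U_t\setminus T$ consists of the single node that fails at time $t+1$.

No member $v$ of $T$ born after time $t$ has a helper in $U\setminus T$, so $c_U(v)=c_T(v)$ for these members. The other $|U_t|-1$ members of $T$ contribute at most $(|U_t|-1)f$ to $c(T)$, and this is at most $C_t$ by \eqref{eq:first}. Hence $c(U)\ge c(T)\ge\M$, a contradiction.

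Together with \eqref{eq:up}, this shows that the minimum storage is $\alpha=\M/(k-1)$ and that $\beta_\dyn=\alpha/f$ there.

\emph{Stationary schemes.} Let $O_i$ be the omitted set of index $i$. On average an index lies in $s$ of these sets, so by convexity $\sum_{i\ne j}|O_i\cap O_j|\ge ns(s-1)$. If $s(s-1)>(f-1)(n-1)$, some $i\ne j$ therefore omit a common $f$-set $F$. List $[n]\setminus F$ with $i$ and $j$ last. Lemma~\ref{lem:stat} bounds the file size by $(k-2)\alpha+\beta$. Hence $\beta_\stat\ge\alpha$ at minimum storage, and Proposition~\ref{prop:ends} gives equality. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.
\bibitem{gopalan} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.
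\bibitem{pd} D. S. Papailiopoulos and A. G. Dimakis, ``Locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.
\bibitem{tb} I. Tamo and A. Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{aw} I. Ahmad and C.-C. Wang, ``When and by how much can helper node selection improve regenerating codes?'' arXiv:1401.4509.
\bibitem{hollmann} H. D. L. Hollmann, ``On the minimum storage overhead of distributed storage codes with a given repair locality,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{aw1} I. Ahmad and C.-C. Wang, ``When can helper node selection improve regenerating codes? Part I: Graph-based analysis,'' arXiv:1604.08231.
\bibitem{aw2} I. Ahmad and C.-C. Wang, ``Locally repairable regenerating codes: Node unavailability and the insufficiency of stationary local repair,'' arXiv:1505.05124.
\bibitem{acly} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.
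\bibitem{err} S. El Rouayheb and K. Ramchandran, ``Fractional repetition codes for repair in distributed storage systems,'' in \emph{Proc. Allerton Conf.}, 2010.
\bibitem{se} N. Silberstein and T. Etzion, ``Optimal fractional repetition codes based on graphs and designs,'' arXiv:1401.4734.
\bibitem{khab} M. Khabbazian, ``On finding the largest minimum distance of locally recoverable codes,'' arXiv:1809.09227.
\bibitem{rawat} A. S. Rawat, O. O. Koyluoglu, N. Silberstein, and S. Vishwanath, ``Optimal locally repairable and secure codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.
\bibitem{kamath} G. M. Kamath, N. Prakash, V. Lalitha, and P. V. Kumar, ``Codes with local regeneration and erasure correction,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{cadambe} V. R. Cadambe, S. A. Jafar, H. Maleki, K. Ramchandran, and C. Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013.
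\bibitem{tian} C. Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.
\bibitem{linear} ``Exact storage--repair-bandwidth tradeoff for linear exact-repair regenerating codes,'' arXiv:2612.41270.
\bibitem{access} ``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948.
\bibitem{wu} Y. Wu, ``Existence and construction of capacity-achieving network codes for distributed storage,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, 2010.
\bibitem{aw3} I. Ahmad and C.-C. Wang, ``Flexible fractional repetition codes for distributed storage networks,'' arXiv:1604.08230.
\bibitem{raghavan} P. Raghavan, ``Probabilistic construction of deterministic algorithms: Approximating packing integer programs,'' \emph{J. Comput. Syst. Sci.}, vol.~37, no.~2, 1988.
\bibitem{lyc} S.-Y. R. Li, R. W. Yeung, and N. Cai, ``Linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~2, 2003.
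\bibitem{jaggi} S. Jaggi, P. Sanders, P. A. Chou, M. Effros, S. Egner, K. Jain, and L. Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.
\end{thebibliography}

\end{document}
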